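# Global Determinacy with Wealth in the Utility Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaillat and Saez show that wealth in the utility function removes the New Keynesian anomalies at the zero lower bound when a ratio of slopes, $\theta$, exceeds one. Their determinacy result is local. We find the exact global condition in the nonlinear model. Under perfect foresight, there is at most one bounded equilibrium for every path of shocks if and only if $\theta>1$ and the Taylor coefficient satisfies $\phi\le 1+\theta$. We also characterize existence and bound the effects of policy. Under aggregate risk, equilibria in which output varies by a factor of at most $K$ are always unique if and only if $\theta\ge K\max\{1,\phi-1\}$. The threshold of the log-linear model is obtained in closed form.

## 1. Introduction

When the zero lower bound (ZLB) binds for a long time, the New Keynesian model predicts enormous slumps and enormous effects of policy (Cochrane 2017). Michaillat and Saez (2021) eliminate these anomalies by letting households value relative wealth. Let $\theta$ be the slope of the steady-state Euler equation at the ZLB divided by the slope of the steady-state Phillips curve. They show that if $\theta>1$, the steady state is a source both at the ZLB and in normal times. They conclude that the equilibrium is determinate for any response $\phi$ of the policy rate to inflation. Gabaix (2020) obtains a parallel result with bounded rationality.

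That conclusion concerns the neighborhood of a steady state, and it is applied to episodes whose exit date is imposed. Other work lets the ZLB bind endogenously in models that are otherwise linear. Holden (2023) characterizes uniqueness of perfect-foresight paths with a given terminal condition. Ascari and Mavroeidis (2022) give a determinant test for Markov equilibria under a given finite chain. Closest to our question, Ascari, Mavroeidis, and McClung (2023) show that enough discounting restores existence and uniqueness of Markov equilibria under a two-state shock. To our knowledge, no necessary and sufficient condition on the parameters is available for arbitrary shocks in the nonlinear model.

This paper provides such conditions. We keep the Euler equation and Phillips curve of Michaillat and Saez and do not linearize them. The natural rate of interest may follow any bounded path. The central bank may follow any time-varying rule whose slope lies between $0$ and $\phi$, so the ZLB may bind any number of times.

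We begin with perfect foresight. First, we find a necessary and sufficient condition on the shocks for an equilibrium to exist. Second, we find that uniqueness holds for all shocks exactly when
$$\theta>1\quad\text{and}\quad\phi\le1+\theta .$$
The condition of Michaillat and Saez is therefore globally correct when $\phi\le2$, but insufficient when $\phi>2$. Third, we derive explicit bounds on slumps and on the effects of forward guidance and government spending.

We then allow for aggregate risk and sunspots. The exact threshold becomes $\theta\ge K\max\{1,\phi-1\}$, where $K$ bounds the ratio of highest to lowest output. In particular, no marginal utility of wealth guarantees uniqueness for all risks. Last, we solve the same problem for the log-linear model with a ZLB. At the calibration of Michaillat and Saez, that model tolerates Taylor coefficients up to about 44, against 3.8 in the nonlinear model under perfect foresight.

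## 2. The Model with Arbitrary Shocks

### 2.1. Assumptions

The economy is that of Michaillat and Saez (2021, sec. 3). Households discount at rate $\delta>0$, have log utility of consumption, and derive utility $u$ from relative wealth. They sell goods with elasticity of substitution $\epsilon>1$ and face a quadratic price-adjustment cost with coefficient $\gamma>0$. Let $y^n$ be natural output, and set
$$m=u'(0)y^n>0,\qquad \lambda=\frac{\epsilon-1}{\gamma},\qquad \theta=\frac{m\delta}{\lambda}.$$
Their "WUNK" assumption is $\theta>1$.

Fix $\phi\ge0$ and let $\psi=\max\{1,\phi-1\}$.

**Definition 1.** An *environment* consists of a bounded measurable natural rate $r^n(t)$ and a policy rule $i=I(t,\pi)\ge0$. The rule is measurable in $t$, $I(t,0)$ is bounded, and
$$0\le I(t,\tilde\pi)-I(t,\pi)\le\phi\,(\tilde\pi-\pi)\qquad\text{whenever }\tilde\pi\ge\pi .$$

The definition covers interest-rate pegs, forward guidance, and truncated Taylor rules $\max\{0,v(t)+\phi\pi\}$. Under any such rule, the real rate moves by at most $\psi$ per unit of inflation.

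### 2.2. Euler Equation and Phillips Curve

Let $x=y/y^n$ be relative output and $\pi$ inflation. Define
$$R(t,\pi)=m+r^n(t)-I(t,\pi)+\pi ,$$
which is the discount rate minus the real return on bonds. The exact Euler equation and Phillips curve are
$$\dot x/x=mx-R(t,\pi),\tag{1}$$
$$\dot\pi=\delta\pi-\lambda(x-1).\tag{2}$$

**Definition 2.** An *equilibrium* is a locally absolutely continuous solution of (1)–(2) on $[0,\infty)$ along which $\ln x$ and $\pi$ are bounded.

No terminal condition is imposed, and the bounds may be arbitrarily wide. In any equilibrium,
$$\pi(t)=\lambda\int_t^\infty e^{-\delta(s-t)}[x(s)-1]\,ds>-\lambda/\delta.\tag{3}$$
We write $R_0(t)=R(t,-\lambda/\delta)$ for the value of $R$ at this inflation floor.

Like Michaillat and Saez, we identify equilibria with solutions of the first-order conditions and discard divergent paths. Some such restriction is unavoidable. At a permanent ZLB with constant $R_0>0$, the point $(x,\pi)=(0,-\lambda/\delta)$ is a saddle with eigenvalues $-R_0$ and $\delta$. Its stable manifold contains paths on which output tends to zero.

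## 3. Global Properties of the Euler-Phillips System

### 3.1. Existence

Output can be eliminated from the right-hand sides of (1) and (2). Let $p=\pi+\lambda/\delta$ and $W=\ln x+mp/\lambda$. We have $R(t,\pi)=R_0(t)+[1-\varphi(t)]p$ for some $\varphi(t)\in[0,\phi]$, so
$$\dot p=\delta p-\lambda x,\qquad \dot W=[\theta-1+\varphi(t)]\,p-R_0(t).\tag{4}$$
In equilibrium $W$ is bounded and, by (3), $p$ is bounded away from zero. If $\theta>1$, integrating (4) shows that $R_0$ must be positive on average over long intervals. The converse also holds (proof in appendix A).

**Proposition 1.** *Let $\theta>1$. An environment has an equilibrium if and only if there are constants $\zeta>0$ and $C$ such that*
$$\int_s^tR_0(\tau)\,d\tau\ge\zeta(t-s)-C\qquad\text{for all }0\le s\le t.\tag{5}$$

Condition (5) is unaffected by what happens over any finite period. In normal times, with $r^n\ge0$ and $I=\max\{0,r^n+\phi\pi\}$, we have $R_0\ge m-\lambda/\delta>0$. A temporary episode of any depth and length therefore has an equilibrium. A permanent ZLB with constant $r^n$ has one exactly when $r^n>-(m-\lambda/\delta)$. This restriction is absent from Michaillat and Saez, whose check that ZLB output is positive sets the interest-rate spread to zero.

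### 3.2. Uniqueness

Take equilibria $(x,\pi)$ and $(\tilde x,\tilde\pi)$ of two environments, and set
$$U=\ln(\tilde x/x),\qquad P=\tilde\pi-\pi,\qquad d(t)=\tilde R(t,\pi(t))-R(t,\pi(t)).$$
The impulse $d$ is the rise in the natural rate plus the cut in the policy rate, at given inflation. By the mean value theorem, $\tilde x-x=wU$ for some $w(t)$ between $x(t)$ and $\tilde x(t)$. Hence, without approximation,
$$\dot U=mwU+(\varphi-1)P-d,\qquad \dot P=\delta P-\lambda wU,\tag{6}$$
where $\varphi(t)\in[0,\phi]$ is now a secant slope of $\tilde I$.

For $\nu>0$, let $V_\nu=|U|+\nu|P|$. Since $|\varphi-1|\le\psi$, we have almost everywhere
$$\dot V_\nu\ge(m-\nu\lambda)\,w|U|+(\nu\delta-\psi)|P|-|d|.\tag{7}$$
Estimates of this type are classical (Coppel 1965). What is special here is that the weight $\nu=m/\lambda$ removes $w$, and with it the nonlinearity. With $V=V_{m/\lambda}$,
$$\dot V\ge(\theta-\psi)|P|-|d|.\tag{8}$$
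Thus when $\theta\ge\psi$, two equilibria of the same environment can only move apart. Appendix A deduces uniqueness from this and shows that the threshold cannot be improved.

**Proposition 2.** *Every environment has at most one equilibrium if and only if*
$$\theta>1\quad\text{and}\quad\phi\le1+\theta.\tag{9}$$
*When (9) fails, two equilibria coexist for some path of the natural rate, either under $I=0$ or under a time-invariant rule $I=\max\{0,v+\phi\pi\}$.*

The upper bound on $\phi$ reflects overshooting. When output is very low, the hedonic return on wealth, $mx$, nearly vanishes, and the Euler equation loses its discounting. Inflation expected at the end of such a slump raises real rates throughout it. This depresses output in the preceding boom, which lowers inflation before that boom. In the extreme case, one such cycle multiplies an inflation gap by $-(\phi-1)/\theta$. If this factor exceeds one in size, a vanishing belief about the distant future sustains a gap today.

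Upper bounds on the policy response are familiar for forecast-based rules (Bernanke and Woodford 1997), where they appear in the local eigenvalues. The bound in (9) does not: when $\theta>1$, the natural steady state is a source for every $\phi$.

## 4. Resolution of the Anomalies in the Nonlinear Model

In this section we assume $\theta>\psi$. The ZLB and forward-guidance scenarios of Michaillat and Saez are covered whenever $\theta>1$. Indeed, their equilibrium paths are unchanged if the rule after exit is replaced by a peg at the natural rate, so we may take $\phi=0$.

### 4.1. Depth of Slumps

A gap between the natural and policy rates moves output, output moves inflation, and inflation moves the real rate. The gain of this loop is at most $\psi/\theta<1$, which yields the following bound (proof in appendix A).

**Proposition 3.** *Suppose that $|r^n(t)-I(t,0)|\le S$ for all $t$, and that*
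$$\chi\equiv\frac{S}{m-\psi\lambda/\delta}<1.\tag{10}$$
*Then there is exactly one equilibrium, and it satisfies $|x-1|\le\chi$ and $|\pi|\le\lambda\chi/\delta$ at all times.*

For $\phi\le2$, the bounds are attained by the ZLB steady state with $r^n=-S$. That steady state is thus a floor not only for a single episode, as in Michaillat and Saez, but for every sequence of shocks of size at most $S$.

### 4.2. Forward Guidance

Inequality (7) also controls the response to announcements. Let $\underline x>0$ be a lower bound on output in the two equilibria compared. Proposition 3 supplies one that does not depend on the timing of policy. Let $\alpha\in(0,\delta)$ be the smaller root of
$$(m\underline x-\alpha)(\delta-\alpha)=\psi\lambda\underline x .$$
With $\nu=\psi/(\delta-\alpha)$, we have $(m-\nu\lambda)\underline x=\alpha$ and $\nu\delta-\psi=\alpha\nu$. So (7) gives $\dot V_\nu\ge\alpha V_\nu-|d|$. As $V_\nu$ is bounded,
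$$V_\nu(t)\le\int_t^\infty e^{-\alpha(s-t)}|d(s)|\,ds.$$
If $d$ is integrable, it follows that $(U,P)\to0$, so we can also integrate (8) over $[0,\infty)$. We have proved two inequalities.

**Proposition 4.** *For any change of environment, of any size, the equilibria satisfy*
$$|U(0)|+\frac{\psi}{\delta-\alpha}|P(0)|\le\int_0^\infty e^{-\alpha t}|d(t)|\,dt,\tag{11}$$
$$|U(0)|+\frac m\lambda|P(0)|+(\theta-\psi)\int_0^\infty|P(t)|\,dt\le\int_0^\infty|d(t)|\,dt.\tag{12}$$

By (11), the effect of forward guidance on log output never exceeds the cumulative rate cut, and it decays exponentially with the horizon. By (12), the effect on the log price level is at most $1/(\theta-\psi)$ times the cumulative cut.

Both statements are sharp when $\phi\le2$. At a ZLB steady state with output $\underline x$, the rate $\alpha$ is the smaller eigenvalue of the system. And under a peg, (6) gives
$$U(0)+\frac m\lambda P(0)+(\theta-1)\int_0^\infty P=\int_0^\infty d,$$
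so (12) is an equality whenever $d$ is integrable and has one sign.

When $\phi>1+\theta$, by contrast, the forward-guidance puzzle returns. Appendix A exhibits an equilibrium along which the marginal effect of a rate cut grows geometrically with its horizon.

### 4.3. Government Spending

Michaillat and Saez study government spending in a linearized model with inverse Frisch elasticity $\eta$. We use the exact equations of their appendix E. In this subsection only, $x$ and $g$ are private and public consumption divided by natural consumption $c^n$, and $m=u'(0)c^n$. Equation (1) is unchanged, while (2) becomes
$$\dot\pi=\delta\pi-F(x,g),\qquad F(x,g)=\lambda\left[(x+g)^{1+\eta}-1-g/x\right].$$
Spending feeds the loop of section 4.1 through inflation. Writing $\|\cdot\|$ for the supremum norm, we obtain a bound that is independent of duration (proof in appendix B).

**Proposition 5.** *Consider equilibria of one environment under two spending paths, $g$ and $\tilde g$. Suppose that both stay in the rectangle $[\underline x,K\underline x]\times[0,\bar g]$, on which $|\partial_xF|\le L_x$ and $|\partial_gF|\le L_g$. If $m\delta>K\psi L_x$, then*
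$$\|\tilde x-x\|\le\frac{K\psi L_g}{m\delta-K\psi L_x}\,\|\tilde g-g\| .$$

As the rectangle shrinks to the natural steady state, we can let $K\to1$, $L_x\to\lambda(1+\eta)$, and $L_g\to\lambda\eta$. For $\phi\le2$, the implied bound on the output multiplier tends to $1+\eta/(\theta-1-\eta)$. This is the limiting multiplier found by Michaillat and Saez.

## 5. Determinacy with Aggregate Risk

We now let $r^n$ and $I$ be progressively measurable on an arbitrary filtered probability space satisfying the usual conditions. The bounds of definition 1 hold uniformly. The filtration may contain sunspots.

A process $X$ has *drift* $f$ if $X(t)-\int_0^tf$ is a martingale. Processes that agree almost surely are identified, and $\|\cdot\|$ is the essential supremum over dates and states.

### 5.1. The Nonlinear Model

Under risk, the Euler equation governs the expected change in marginal utility, $z=1/x$. An equilibrium is an adapted càdlàg pair $(x,\pi)$, with $\ln x$ and $\pi$ bounded, such that
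$$z\text{ has drift }R(t,\pi)z-m,\qquad \pi\text{ has drift }\delta\pi-\lambda(x-1).\tag{13}$$
Without risk, this is definition 2. The *output ratio* of an equilibrium is $\operatorname{ess\,sup}x/\operatorname{ess\,inf}x$.

The cancellation behind (8) now fails. Savers weight future states by marginal utility, so they focus on slumps, where the Euler equation is least discounted. Price setters use actual probabilities, so they may focus on booms, where inflation is most sensitive to log output. The mismatch can multiply the gain of the loop by up to the output ratio (proof in appendix B).

**Proposition 6.** *Fix $K>1$.*

*(a) If $\theta\ge K\psi$, an equilibrium with output ratio at most $K$ is the only equilibrium of its environment.*

*(b) If $\theta<K\psi$, some environment has two equilibria, both with output ratio below $K$. When $\theta>1$, the natural rate can be driven by a finite Markov chain, with a rule that is constant over time and states.*

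*(c) If $\theta>\psi$ and $|r^n(t)-I(t,0)|\le S$, with $\chi<(\theta-\psi)/(\theta+\psi)$ in (10), there is exactly one equilibrium. It obeys the bounds of proposition 3.*

Part (b) implies that no marginal utility of wealth ensures determinacy for all risks. Elaborate shocks are not needed for this conclusion. For every $\theta>1$, appendix B also constructs two Markov equilibria under $I=0$ with only two states: a normal state with a small positive natural rate, and a rare crisis with a negative one. The uniqueness that discounting delivers in the log-linear two-state model thus does not extend to the nonlinear model.

Risk also generates multiple equilibria in Khorrami and Mendo (2022), through self-fulfilling volatility at the ZLB. It does so in Acharya and Benhabib (2026) through countercyclical income risk. Proposition 6 identifies the exact point at which aggregate risk overturns the determinacy provided by wealth in the utility function.

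### 5.2. The Log-Linear Model

Most of the literature linearizes private behavior but retains the ZLB. An equilibrium is then a bounded adapted càdlàg pair $(\hat x,\pi)$ with drifts
$$m\hat x+I(t,\pi)-\pi-r^n(t)\qquad\text{and}\qquad\delta\pi-\lambda\hat x .\tag{14}$$
Absent risk, the inflation gap between two equilibria is a damped oscillator in reversed time:
$$P''+2\beta P'+k(\tau)P=0,\qquad k(\tau)\in[k_0,k_1],\tag{15}$$
where $\beta=(m+\delta)/2$, $k_0=\lambda(\theta-1)$, and $k_1=k_0+\lambda\phi$. The stiffness is $k_0$ at the ZLB and $k_1$ under the Taylor rule, so well-timed ZLB episodes can amplify oscillations.

Suppose $\theta>1$, so that $0<k_0<\beta^2$. If $k_1\le\beta^2$, set $\Gamma=0$. Otherwise set
$$t_0=\frac{\operatorname{arcosh}(\beta/\sqrt{k_0})}{\sqrt{\beta^2-k_0}},\qquad t_1=\frac{\arccos(-\beta/\sqrt{k_1})}{\sqrt{k_1-\beta^2}},\qquad \Gamma=\sqrt{\frac{k_1}{k_0}}\;e^{-\beta(t_0+t_1)} .$$
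The number $\Gamma$ is the largest possible amplification over half an oscillation. In this model, risk cannot increase it (proof in appendix C).

**Proposition 7.** *The log-linear model has exactly one equilibrium in every stochastic environment if and only if $\theta>1$ and $\Gamma<1$.*

The deterministic stability criterion for (15) is not new. It goes back to Levin (1961); see Holcman and Margaliot (2003) for worst-case switching in the plane. The norm used in the proof is of the kind studied by Molchanov and Pyatnitskiy (1989). Our contribution is to show that this criterion decides existence and uniqueness with an endogenous ZLB, for all bounded shocks and sunspots. Barthélemy and Marx (2019) characterize determinacy in the related case of exogenous regime switches.

Appendix C also shows that for large $\phi$, uniqueness fails under the rule $\max\{0,r^n(t)+\phi\pi\}$, which tracks the natural rate as in Michaillat and Saez. It fails even though the natural rate is never negative.

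## 6. Quantitative Assessment of the Conditions

Michaillat and Saez use the quarterly values $\delta=0.108$, $m=0.103$, and $\lambda=0.004$, which give $\theta\approx2.78$. Proposition 2 then requires $\phi\le3.78$, whereas $\Gamma$ reaches one only at $\phi\approx44$.

Conventional rules, with $\phi\le2$, are well inside the safe range. A permanent ZLB has an equilibrium as long as the natural rate exceeds about $-26\%$ per year. Under risk, proposition 6(c) applies to any process that keeps $r^n(t)-I(t,0)$ within 12 percentage points per year of zero. Near natural output, $\alpha\approx0.042$, so the bound on forward guidance halves about every four years.

These margins rely on a high discount rate. At 27% per year, the lowest household discount rate that Michaillat and Saez consider, $\theta\approx1.05$. Determinacy for all perfect-foresight shocks then requires $\phi\le2.05$. Under risk, it is guaranteed only if output stays within a band of about 5%.

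## 7. Conclusion

Under perfect foresight, wealth in the utility function delivers global determinacy for arbitrary shocks exactly when $\theta>1$ and $\phi\le1+\theta$. Under risk, the required marginal utility of wealth is proportional to the output ratio.

The thresholds are exact over all bounded shocks, but the examples that establish them in propositions 2 and 6 use large swings in the natural rate, in both directions. For narrower classes, such as shocks generated by a nonnegative spread, our conditions remain sufficient but need not be necessary. For existence in the nonlinear model with risk, and for government spending, we have only sufficient conditions.

## References

Acharya, S., and J. Benhabib. 2026. "Self-Fulfilling Fluctuations in HANK Economies." *American Economic Review* 116(7).

Ascari, G., and S. Mavroeidis. 2022. "The Unbearable Lightness of Equilibria in a Low Interest Rate Environment." *Journal of Monetary Economics* 127.

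Ascari, G., S. Mavroeidis, and N. McClung. 2023. "Coherence without Rationality at the Zero Lower Bound." *Journal of Economic Theory* 214.

Barthélemy, J., and M. Marx. 2019. "Monetary Policy Switching and Indeterminacy." *Quantitative Economics* 10(1).

Bernanke, B., and M. Woodford. 1997. "Inflation Forecasts and Monetary Policy." *Journal of Money, Credit and Banking* 29(4).

Cochrane, J. 2017. "The New-Keynesian Liquidity Trap." *Journal of Monetary Economics* 92.

Coppel, W. A. 1965. *Stability and Asymptotic Behavior of Differential Equations*. Heath.

Gabaix, X. 2020. "A Behavioral New Keynesian Model." *American Economic Review* 110(8).

Holcman, D., and M. Margaliot. 2003. "Stability Analysis of Second-Order Switched Homogeneous Systems." *SIAM Journal on Control and Optimization* 41(5).

Holden, T. 2023. "Existence and Uniqueness of Solutions to Dynamic Models with Occasionally Binding Constraints." *Review of Economics and Statistics* 105(6).

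Khorrami, P., and F. Mendo. 2022. "Fear and Volatility at the Zero Lower Bound." Working paper.

Krasnosel'skii, M. A. 1964. *Topological Methods in the Theory of Nonlinear Integral Equations*. Pergamon.

Levin, A. Yu. 1961. "On the Stability of Solutions of a Second-Order Equation." *Doklady Akademii Nauk SSSR* 141.

Michaillat, P., and E. Saez. 2021. "Resolving New Keynesian Anomalies with Wealth in the Utility Function." *Review of Economics and Statistics* 103(2). arXiv:1905.13645.

Molchanov, A. P., and Ye. S. Pyatnitskiy. 1989. "Criteria of Asymptotic Stability of Differential and Difference Inclusions Encountered in Control Theory." *Systems & Control Letters* 13.

## Appendix A. Proofs under Perfect Foresight

### A.1. Proof of proposition 1

Necessity was shown in section 3.1. For sufficiency, assume (5) and solve (1)–(2) backward from $(x,\pi)=(1,0)$ at a date $T$. We bound $\ln x$ and $\pi$ independently of $T$. The solutions then extend to $[0,T]$ and are uniformly Lipschitz. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly as $T\to\infty$. The limit solves the integral form of (1)–(2), so it is an equilibrium.

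*Upper bounds.* Primes denote derivatives in reversed time. Since $p'=\lambda x-\delta p$, $p$ stays positive. Take $B>0$ with $|R_0|\le B$, and set
$$p_*=\frac B{\theta-1},\qquad H=\ln x+\frac m\lambda\max\{p,p_*\}.$$
Almost everywhere on $\{p\ge p_*\}$, we have $H'=W'\le B-(\theta-1)p\le0$. On $\{p<p_*\}$, we have $H'=R-mx\le B+p_*-mx$. Hence $H'\le0$ whenever $H>\ln[(B+p_*)/m]+mp_*/\lambda$. So $H$, and therefore $x$, is bounded above independently of $T$. The equation for $p'$ then gives a uniform bound $p\le\bar p$.

*Lower bound.* Let $b=\theta-1+\phi$, and choose $x_*\in(0,1)$ with $b\lambda x_*/\delta\le\zeta$. Suppose that $x(s)<x_*$, and let $t$ be the first later date at which $x=x_*$. By (4),
$$\delta\int_s^tp=\lambda\int_s^tx+p(t)-p(s)\le\lambda x_*(t-s)+\bar p .$$
Using (4) and (5), we get
$$W(s)\ge W(t)+\int_s^tR_0-b\int_s^tp\ge\ln x_*-C-b\bar p/\delta .$$
Since $\ln x(s)\ge W(s)-m\bar p/\lambda$, the lower bound follows. ∎

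### A.2. Proof of proposition 2: sufficiency

Assume (9), so that $\theta\ge\psi$. Take two equilibria of one environment, so that $d=0$. By (8), $V$ is nondecreasing. System (6) gives more:

- Where $UP>0$, $\dot V=(\theta-1+\varphi)|P|\ge(\theta-1)|P|$.
- Where $UP<0$, $\dot V=2mw|U|+(\theta+1-\varphi)|P|\ge2mw|U|$.

As $w$ is bounded away from zero, $\dot V\ge c\min\{|U|,|P|\}$ for some $c>0$. Since $V$ is bounded, it has a limit $V_\infty$, and $\min\{|U|,|P|\}$ is integrable. This minimum is Lipschitz, so it tends to zero.

Suppose $V_\infty>0$. The continuous path $(U,P)$ must then converge to one of the four points $(\pm V_\infty,0)$ and $(0,\pm\lambda V_\infty/m)$. Near each of them, $\dot P=\delta P-\lambda wU$ has constant sign and is bounded away from zero. This contradicts the boundedness of $P$. So $V_\infty=0$, and $V\equiv0$. ∎

### A.3. Proof of proposition 2: necessity

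The *rule of slope $0$* is $I=0$. The *rule of slope $\phi$* is $I=\max\{0,v+\phi\pi\}$ with a constant $v>\phi\lambda/\delta$. By (3), the second rule is never truncated in equilibrium.

**Lemma A.** *Let $\varphi\in\{0,\phi\}$ be constant. Let $w$ be Lipschitz, bounded, and bounded away from zero. If (6) with $d=0$ has a nonzero bounded solution $(U,P)$, then some environment with the rule of slope $\varphi$ has two equilibria.*

*Proof.* Set $x=wU/(e^U-1)$, with $x=w$ where $U=0$. Then $\ln x$ is bounded and Lipschitz. Define $\pi$ by (3), and set
$$r^n=I(\pi)-\pi+m(x-1)-\dot x/x .$$
This natural rate is bounded, and $(x,\pi)$ is an equilibrium.

Let $\tilde x=xe^U$ and $\tilde\pi=\pi+P$, so that $\tilde x-x=wU$. The second equation in (6) shows that $(\tilde x,\tilde\pi)$ satisfies (2), and hence (3). Thus $I(\tilde\pi)-I(\pi)=\varphi P$, and the first equation in (6) gives (1). ∎

If $\theta\le1$, take $\varphi=0$ and $w=1$. The matrix of (6) has determinant $\lambda(\theta-1)\le0$, so it has a nonpositive real eigenvalue. Lemma A applies.

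If $\phi>1+\theta$, take $\varphi=\phi$. First let $w=0$ on $[0,L]$ and $w=J/h$ on $[L,L+h]$. We compute the matrices that carry $(U,P)$ backward across the two intervals. As $L\to\infty$, the first tends to $M_1$. As $h\to0$ and then $J\to\infty$, the second tends to $M_2$. Here
$$M_1=\begin{pmatrix}1&-(\phi-1)/\delta\\0&0\end{pmatrix},\qquad M_2=\begin{pmatrix}0&0\\\lambda/m&1\end{pmatrix},\qquad M_1M_2=\begin{pmatrix}-(\phi-1)/\theta&-(\phi-1)/\delta\\0&0\end{pmatrix}.$$
The product has the simple eigenvalue $-(\phi-1)/\theta<-1$. So for suitable finite $L,J,h$, the backward matrix $M$ across $[0,L+h]$ has a simple real eigenvalue $\mu<-1$.

The matrix $M$ depends continuously on $w$ in $L^1$. We may therefore replace $w$ by a smooth, positive function of period $L+h$ while keeping $\mu<-1$. The solution starting at the corresponding eigenvector is multiplied by $1/\mu$ each period, so it is bounded. Lemma A applies. ∎

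*Forward guidance.* In the last example, choose $r^n$ so that $x=w$ is an equilibrium. Consider a brief marginal rate cut at the end of period $n$, after which the economy follows this equilibrium. Its effect on $(\ln x(0),\pi(0))$ is proportional to $M^ne$, where $e$ is a fixed vector close to $(1,0)$. The eigenvector for $\mu$ is also close to $(1,0)$, and the other eigenvector is not. Hence the effect grows like $|\mu|^n$.

### A.4. Proof of proposition 3

If $S=0$, then $(1,0)$ is an equilibrium. Otherwise, solve backward from $(1,0)$ at date $T$. As long as $|\pi|\le\lambda\chi/\delta$, we have
$$|R-m|\le S+\psi\lambda\chi/\delta=m\chi,\tag{16}$$
so $x'=x(R-mx)$ keeps $|x-1|\le\chi$. In turn,
$$|\pi(t)|\le\lambda\chi\int_t^Te^{-\delta(s-t)}ds<\lambda\chi/\delta .$$
The bound on $\pi$ is therefore never reached, and both bounds hold on $[0,T]$. Passing to the limit as in appendix A.1 gives an equilibrium that obeys them. It is unique by proposition 2. ∎

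## Appendix B. Proofs with Government Spending and Risk

### B.1. An identity for the Euler equation

**Lemma B.** *Let $R$ and $\tilde R$ be bounded processes. Let $z=1/x$ and $\tilde z=1/\tilde x$ be positive, bounded, and bounded away from zero, with drifts $Rz-m$ and $\tilde R\tilde z-m$. Set*
$$D(t,s)=e^{-\int_t^sR},\qquad\langle f\rangle_t=\frac{E_t\int_t^\infty D(t,s)f(s)\,ds}{E_t\int_t^\infty D(t,s)\,ds}.$$
*The denominator equals $z(t)/m$, and*
$$\tilde x(t)-x(t)=\frac{\tilde x(t)}m\,\big\langle(\tilde R-R)\tilde z\big\rangle_t .\tag{17}$$
*In particular, if $\tilde x$ has output ratio at most $K$, then*
$$\|\tilde x-x\|\le\frac Km\|\tilde R-R\|.\tag{18}$$

*Proof.* Integration by parts gives
$$z(t)=E_t[D(t,T)z(T)]+mE_t\int_t^TD(t,s)\,ds .$$
Both terms are nonnegative, so $E[D(t,T)]$ is integrable in $T$. It therefore tends to zero along some sequence $T\to\infty$. Taking the limit along that sequence gives $z(t)=mE_t\int_t^\infty D$.

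The process $z-\tilde z$ is bounded and has drift $R(z-\tilde z)-(\tilde R-R)\tilde z$. The same limit gives $z(t)-\tilde z(t)=E_t\int_t^\infty D\,(\tilde R-R)\tilde z$. Multiplying by $x(t)\tilde x(t)$ yields (17). ∎

### B.2. Proof of proposition 5

Both equilibria share one environment, so $|\tilde R-R|\le\psi|P|$ along their paths. By (18), $\|\tilde x-x\|\le K\psi\|P\|/m$. Solving the Phillips curves forward gives $\delta\|P\|\le L_x\|\tilde x-x\|+L_g\|\tilde g-g\|$. The two inequalities combine to give the result. The argument holds with or without risk. ∎

### B.3. Proof of proposition 6(a)

Let $(\tilde x,\tilde\pi)$ be an equilibrium with $\underline x\le\tilde x\le K\underline x$, and let $(x,\pi)$ be any equilibrium. Set $H(t)=\tilde x(t)\langle\tilde z\rangle_t\le K$. By (17) and the forward solution of the Phillips curve,
$$|P(t)|\le\frac\psi\theta\,\|P\|\cdot\delta E_t\int_t^\infty e^{-\delta(s-t)}H(s)\,ds.\tag{19}$$
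This settles the case $\theta>K\psi$. To include equality, we show that the last factor is uniformly below $K$. Write
$$K-H(t)=\frac{K\underline x-\tilde x(t)}{\underline x}+\tilde x(t)\Big\langle\frac{\tilde x-\underline x}{\underline x\,\tilde x}\Big\rangle_t .$$
We have $D(t,s)\ge e^{-\|R\|}$ for $s\le t+1$, and $E_t\int_t^\infty D\le\|z\|/m$. So there is a constant $c>0$ with
$$K-H(t)\ge c\Big[K\underline x-\tilde x(t)+E_t\int_t^{t+1}(\tilde x-\underline x)\Big].$$
Integrating over $[t,t+2]$ and discarding nonnegative terms, we obtain
$$E_t\int_t^{t+2}(K-H)\ge c\,E_t\int_{t+1}^{t+2}\big[(K\underline x-\tilde x)+(\tilde x-\underline x)\big]=c(K-1)\underline x .$$
The last factor in (19) is thus at most $K-\delta e^{-2\delta}c(K-1)\underline x<K$. Since $K\psi\le\theta$, we get $\|P\|=0$. Then $\tilde x=x$ by (18). ∎

### B.4. Proof of proposition 6(b)

If $\theta\le1$, apply lemma A with $\varphi=0$, $w=1$, and $(U,P)$ small. Both output paths are then close to one. From now on, $\theta>1$.

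*Step 1: a criterion for multiplicity.* Take a finite Markov chain with generator $Q=(q_{jk})$, positive numbers $x_j$, and a slope $\varphi\in\{0,\phi\}$. Let $\tilde Q$ be the generator with off-diagonal rates $\tilde q_{jk}=q_{jk}x_j/x_k$. With $X=\operatorname{diag}(x_j)$, set
$$\mathcal J_s=\begin{pmatrix}mX-s\tilde Q&(\varphi-1)\,\mathrm{Id}\\-\lambda X&\delta\,\mathrm{Id}-sQ\end{pmatrix},\qquad s\in[0,1].$$
We claim that if $\det\mathcal J_1<0$, then some Markov environment has two equilibria: one with output $x$, and another with output arbitrarily close to $x$.

For each $s$, use the generator $sQ$ and the rule of slope $\varphi$. Set $z_j=1/x_j$ and $\pi=\lambda(\delta\,\mathrm{Id}-sQ)^{-1}(x-1)$. Choose $r^n_j$ so that $R_j=mx_j+s(Qz)_j/z_j$. Then $(x,\pi)$ satisfies (13). The pair $(xe^U,\pi+P)$ also satisfies (13) if, in every state $j$,
$$mx_j(e^{U_j}-1)+s\sum_{k\ne j}\tilde q_{jk}(e^{U_j-U_k}-1)+(\varphi-1)P_j=0,$$
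$$\delta P_j+s\sum_{k\ne j}q_{jk}(P_j-P_k)-\lambda x_j(e^{U_j}-1)=0 .$$
As before, the Phillips curve keeps inflation above $-\lambda/\delta$, so the rule has slope $\varphi$ between the two equilibria.

The left-hand sides define a map $G_s(U,P)$, continuous in $s$, with $G_s(0)=0$ and Jacobian $\mathcal J_s$ at zero. We have
$$\det\mathcal J_0=\prod_j\lambda x_j(\theta-1+\varphi)>0>\det\mathcal J_1 .$$
On every sufficiently small ball around zero, $G_0$ has Brouwer degree $1$ and $G_1$ has degree $-1$. By homotopy invariance, some $G_s$ vanishes on the boundary of the ball. That zero is the second equilibrium. (This is the bifurcation argument of Krasnosel'skii 1964.)

*Step 2: the chain.* Choose $\varphi\in\{0,\phi\}$ with $|\varphi-1|=\psi$, and choose $K'\in(1,K)$ with $\theta<K'\psi$. There are four main states $j\in\mathbb Z/4\mathbb Z$. Output is $x_j=K'$ for even $j$ and $x_j=1$ for odd $j$. Let $\rho_j=x_j/x_{j+1}$.

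Between $j$ and $j+1$, insert auxiliary states $(j,1),\dots,(j,n)$, all with output $x_{j+1}$. Write $(j,n+1)$ for the main state $j+1$. The transitions are as follows:

- From $j$, the chain moves to $(j,1)$ at a rate $b_j$, chosen below.
- From $(j,l)$, it advances to $(j,l+1)$ at rate $N$ and returns to $j$ at rate $N$.

Under $\tilde Q$, these three rates become $b_j\rho_j$, $N$, and $N/\rho_j$.

*Step 3: eliminating the auxiliary states.* Divide the auxiliary rows of $\mathcal J_1$ by $N$, and let $N\to\infty$. Viewed as linear forms, these rows tend to
$$(U_{j,l}-U_{j,l+1})+\rho_j^{-1}(U_{j,l}-U_j)\qquad\text{and}\qquad(P_{j,l}-P_{j,l+1})+(P_{j,l}-P_j).$$
Their block in the auxiliary variables is triangular with positive diagonal. The determinant of the limit therefore has the sign of the determinant of the Schur complement. Setting these forms to zero gives
$$U_{j,1}-U_j=\Big(\frac{\rho_j}{1+\rho_j}\Big)^n(U_{j+1}-U_j),\qquad P_{j,1}-P_j=2^{-n}(P_{j+1}-P_j).$$
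So the Schur complement has rows
$$mx_jU_j+\tilde\ell_j(U_j-U_{j+1})+(\varphi-1)P_j\qquad\text{and}\qquad\delta P_j+\ell_j(P_j-P_{j+1})-\lambda x_jU_j ,$$
where $\ell_j=b_j2^{-n}$ and $\tilde\ell_j=b_j\rho_j[\rho_j/(1+\rho_j)]^n$.

*Step 4: the sign of the determinant.* Choose $b_j$ so that $\ell_j\tilde\ell_j=1$. The ratio $\tilde\ell_j/\ell_j$ equals $\rho_j[2\rho_j/(1+\rho_j)]^n$. As $n\to\infty$, we thus have $\tilde\ell_j\to\infty$ and $\ell_j\to0$ for even $j$, and the reverse for odd $j$. Divide each row that contains a diverging rate by that rate. The rows tend to
$$U_j-U_{j+1}\quad\text{and}\quad\delta P_j-\lambda K'U_j\qquad(j\text{ even}),$$
$$mU_j+(\varphi-1)P_j\quad\text{and}\quad P_j-P_{j+1}\qquad(j\text{ odd}).$$
The off-diagonal entries form a single cycle of length eight. The determinant is therefore
$$(m\delta)^2-[\lambda K'(\varphi-1)]^2=\lambda^2\big[\theta^2-(K'\psi)^2\big]<0 .$$
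Taking $n$ large and then $N$ large gives $\det\mathcal J_1<0$. Step 1 yields two equilibria with output ratios below $K$. ∎

*The two-state example.* Take $\varphi=0$, $(x_1,x_2)=(1,h)$, $q_{12}=\zeta h$, and $q_{21}=1$, where $\zeta>0$. As $h\to0$, the rows of $\mathcal J_1$ tend to
$$(m+\zeta)U_1-\zeta U_2-P_1,\qquad-P_2,\qquad\delta P_1-\lambda U_1,\qquad(\delta+1)P_2-P_1 .$$
The determinant is $-\lambda\zeta<0$, so step 1 applies for small $h$, whatever the value of $\theta>1$. The resulting natural rates satisfy $0<r_1^n\le\zeta+O(h)$ and $r^n_2<mh-m+\lambda/\delta<0$.

### B.5. Proof of proposition 6(c)

Consider the complete metric space of adapted càdlàg processes $\pi$ with $\|\pi\|\le\lambda\chi/\delta$. For such a process, (16) holds. Hence $z(t)=mE_t\int_t^\infty D(t,s)\,ds$ is well defined, has drift $Rz-m$, and satisfies $|1/z-1|\le\chi$.

Map $\pi$ to $\lambda E_t\int_t^\infty e^{-\delta(s-t)}[1/z(s)-1]\,ds$, which lies in the same space. By (18), this map has Lipschitz constant at most
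$$\frac\psi\theta\cdot\frac{1+\chi}{1-\chi}<1.$$
Its fixed point is an equilibrium with output ratio below $\theta/\psi$. Part (a), with $K=\theta/\psi$, shows that there is no other. ∎

## Appendix C. Proof of Proposition 7

Let $Y=(\hat x,\pi)$, and let $f(t,Y)$ be the drift in (14). Then
$$f(t,\tilde Y)-f(t,Y)=A(\varphi)(\tilde Y-Y),\qquad A(\varphi)=\begin{pmatrix}m&\varphi-1\\-\lambda&\delta\end{pmatrix},$$
for some $\varphi\in[0,\phi]$. The reversed system $Z'=-A(\varphi(\tau))Z$, with $Z=(U,P)$, is equivalent to (15) with $k=k_0+\lambda\varphi$.

### C.1. Amplification over half an oscillation

Assume $\theta>1$. Solving (15) with constant $k$ gives three facts.

- With $k=k_0$ and $(P,P')=(0,1)$ initially, $P$ peaks at time $t_0$, at height $e^{-\beta t_0}/\sqrt{k_0}$.
- With $k=k_1>\beta^2$ and $(P,P')=(1,0)$ initially, $P$ first vanishes at time $t_1$, with speed $\sqrt{k_1}e^{-\beta t_1}$.
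- With $k=k_1\le\beta^2$ and the same initial values, $P$ decreases to zero without reaching it, and its speed tends to zero.

Now let $k(\tau)\in[k_0,k_1]$ be measurable, and suppose that $P>0$ between two consecutive zeros. Since $(e^{2\beta\tau}P')'<0$ there, $P$ rises to a single peak and then falls. Let $\mathcal E=(P')^2/2$. On the rising and falling branches respectively,
$$\frac{d\mathcal E}{dP}=-2\beta\sqrt{2\mathcal E}-kP,\qquad\frac{d\mathcal E}{d(-P)}=-2\beta\sqrt{2\mathcal E}+kP .$$
Both right-hand sides are nonincreasing in $\mathcal E$, so the comparison principle applies. Given the initial speed, the peak is highest when $k=k_0$. Given the peak, the final speed is highest when $k=k_1$.

Hence the speed at a zero is at most $\Gamma$ times the speed at the previous zero. If $k_1\le\beta^2$, a nonzero solution has at most one zero.

### C.2. Sufficiency

Assume $\theta>1$ and $\Gamma<1$.

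*Every solution of (15) tends to zero.* If a nonzero solution has infinitely many zeros, its peaks decay geometrically, so $P\to0$. Otherwise we may suppose that $P>0$ eventually. Then $G=P'+2\beta P$ satisfies $G'\le-k_0P$. It stays nonnegative, since otherwise $P$ would reach zero. So $G$ converges and $P$ is integrable. Because $P'=G-2\beta P$, $P$ also converges, and its limit must be zero. In both cases, (15) then gives $P'\to0$.

*The convergence is uniform.* The set of pairs formed by a unit initial vector and a measurable $\varphi(\cdot)\in[0,\phi]$ is compact when $\varphi$ carries the weak-* topology. The solution at each fixed time is continuous on this set. By compactness, there is a $T$ such that every solution has halved its length at some time before $T$. Iterating gives constants $C,a>0$ with $|Z(\tau)|\le Ce^{-a\tau}|Z(0)|$ for all $\varphi(\cdot)$.

*A contracting norm.* Define
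$$|Z_0|_*=\sup\{e^{a\tau}|Z(\tau)|:\ \tau\ge0,\ \varphi(\cdot)\in[0,\phi],\ Z(0)=Z_0\}.$$
This is a norm. In the induced operator norm, $|e^{-hA(\varphi)}|_*\le e^{-ah}$ for every constant $\varphi\in[0,\phi]$. Thus $|\mathrm{Id}-hA(\varphi)|_*\le e^{-ah}+O(h^2)$, uniformly in $\varphi$. Fix $h>0$ small enough that this bound is less than one.

*The fixed point.* A bounded adapted càdlàg process $Y$ has drift $f(t,Y)$ if and only if
$$Y(t)=E_t\int_t^\infty\frac{e^{-(s-t)/h}}h\,\big[Y(s)-hf(s,Y(s))\big]\,ds .$$
The right-hand side maps bounded processes to bounded processes. By the conditional Jensen inequality, it is a contraction for the norm $\operatorname{ess\,sup}|Y|_*$. There is therefore exactly one equilibrium.

### C.3. Necessity

If $\theta\le1$, take $r^n=I=0$. The matrix $A(0)$ has a nonpositive real eigenvalue, so there are nonzero equilibria besides $Y=0$.

If $\theta>1$ and $\Gamma\ge1$, alternate in reversed time between $\varphi=0$ for a duration $t_0$ and $\varphi=\phi$ for a duration $t_1$. By appendix C.1, one cycle maps $(P,P')=(0,1)$ to $(0,-\Gamma)$. Extend $\varphi$ periodically to the whole line. In calendar time, this solution is multiplied by $-1/\Gamma$ each cycle, so it is bounded on $[0,\infty)$.

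Let $v(t)=1$ when $\varphi=\phi$, and $v(t)=-1$ when $\varphi=0$. Take $I=\max\{0,v(t)+\phi\pi\}$ and $r^n=\max\{0,v(t)\}$. Then $Y=0$ is an equilibrium, and so is every small multiple of the solution above. ∎

*The rule that tracks the natural rate.* Take $I=\max\{0,r^n(t)+\phi\pi\}$ with $r^n(t)\in\{0,\bar r\}$ and $\bar r>0$. Then $Y=0$ is an equilibrium. For small deviations, the slope of the rule is $\phi$ when $r^n=\bar r$, and it is $0$ when $r^n=0$ and $\pi\le0$.

We can therefore obtain the amplification $\Gamma$ on each half-oscillation with $P<0$, while using $k_1$ throughout each half-oscillation with $P>0$. As $\phi\to\infty$, the first factor tends to infinity and the second tends to one. For large $\phi$ their product exceeds one, and the construction above gives a second equilibrium.
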